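\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\title{Superintegrable Equations of the Gambier Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Gambier equations, with arbitrary analytic coefficients and
arbitrary coupling constant $n$, that have two independent first integrals
rational in $x$ and $\dot x$. These are the equations whose general solution
is algebraic in the constants of integration, as in Pinney's formula. For
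integer $n$ they are the equations with the Painlev\'e property. Otherwise $n$
is rational and there are two families. The first is a finite-gap hierarchy,
which begins with the Ermakov--Pinney equation and in which every hyperelliptic
curve occurs. The second comes from isomonodromic deformations with finite
monodromy, among them algebraic solutions of Painlev\'e~VI. In both families
the invariants of the equation are algebraic functions. We also solve the same
problem, at every order, for the hierarchy generated by the generalized Riccati
operator.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 34M15; 34M56; 34M55; 34A05

\section{Introduction}

The linearizable equations of the Painlev\'e--Gambier list \cite{Gam,Ince} are
organized around the equation of Gambier, which comes from the cascade
\begin{equation}\label{cascade}
\dot y=-y^2+by+c,\qquad \dot x=ax^2+nyx+\sigma .
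\end{equation}
Eliminating $y$ gives a second-order equation for $x$. For constant $\sigma$ it is
\begin{align}
\ddot x={}&\frac{n-1}{n}\frac{\dot x^2}{x}+a\frac{n+2}{n}x\dot x+b\dot x
-\sigma\frac{n-2}{n}\frac{\dot x}{x}-\frac{a^2}{n}x^3\nonumber\\
&+(\dot a-ab)x^2+\Big(cn-\frac{2a\sigma}{n}\Big)x-b\sigma-\frac{\sigma^2}{nx}.
\label{gambier}
\end{align}
The Painlev\'e property requires an integer $n$ and a relation between the
coefficients. Linearization requires neither, as is stressed in \cite{GGG}. We
therefore let $n$ be any non-zero complex number and $a,b,c,\sigma$ any
holomorphic functions of $t$. All statements are local in $t$, and discs are
shrunk whenever necessary.

Let $\chi_1,\chi_2$ be independent solutions of $\ddot\chi=b\dot\chi+c\chi$.
The general solution of the first equation in \eqref{cascade} is the
logarithmic derivative of $\chi_1-\lambda\chi_2$. In the variables
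$s=\chi_1/\chi_2$ and $\xi=x\chi_2^{-n}$ the second equation becomes
\begin{equation}\label{normal}
\xi'=A(s)\xi^2+\frac{n\xi}{s-\lambda}+B(s),\qquad
A=\frac{a\chi_2^{n}}{\dot s},\quad B=\frac{\sigma\chi_2^{-n}}{\dot s}.
\end{equation}
A prime always denotes $\partial/\partial s$ at fixed $\lambda$. Equation
\eqref{normal} is satisfied by the ratio of the two components of any solution of
\begin{equation}\label{lin}
Y'=UY,\qquad U=U_0+\frac{R}{s-\lambda},\qquad
U_0=\begin{pmatrix}0&B\\-A&0\end{pmatrix},\qquad
R=\begin{pmatrix}n/2&0\\0&-n/2\end{pmatrix}.
\end{equation}

Thus one constant of integration, $\lambda$, enters as a parameter of a linear
system, and in general the solutions depend on it transcendentally. Some
members of the family behave much better. For $n=-2$, $b=\sigma=0$ and constant
$a$, the folding $x=r^{-2}$ gives the Ermakov--Pinney equation
$\ddot r=cr-a^2/(4r^3)$. Here $r^2$ is a quadratic form in $\chi_1,\chi_2$
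\cite{Pin}, so the general solution is algebraic in the constants.

We call an equation of order $m$ \emph{superintegrable} if it has $m$
functionally independent first integrals that are rational in
$x,\dot x,\dots,x^{(m-1)}$, with coefficients holomorphic in $t$ on some disc.
By Proposition~\ref{equiv} below, for the equations considered here this is the
same as having a general solution algebraic in the constants.

\subsection{Motivation and result}

Guha, Ghose Choudhury and Grammaticos \cite{GGG} related reduced Gambier
equations to equations of Ermakov--Pinney type and generated a hierarchy from a
generalized Riccati operator. They also connected the case $n=2$, $a=b=0$ with
the superintegrable isotonic potential; that case is superintegrable in our
sense too. Cari\~nena, Guha and de Lucas \cite{CGL} obtained constants of motion
and superposition formulae for those Gambier equations that their quasi-Lie
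schemes map to Kummer--Schwarz, Milne--Pinney or second-order Riccati equations.
Grundland and de Lucas \cite{GL} treated further equations of Gambier's list.
These works concern particular subfamilies with integer $n$. In model theory
the same property is called almost internality to the constants, and criteria
are known for some other triangular systems \cite{JM,KS}. We know of no
necessary and sufficient condition for \eqref{cascade}. Our main result gives one.

\begin{theorem}\label{main}
The Gambier equation is superintegrable if and only if $n$ is rational and one
of the following holds.
\begin{itemize}
\item[\rm(I)] $n$ is an integer and the equation has the Painlev\'e property.
\item[\rm(II)] $n$ is not an integer, and there is a traceless matrix
$L(s,\lambda)$, polynomial in $\lambda$, such that
\begin{equation}\label{lax}
L'=[U,L],\qquad \det L\not\equiv0 .
\end{equation}
\item[\rm(III)] $n$ has denominator $2$, $3$, $4$ or $5$, and there is a
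traceless matrix $N=R/(\lambda-s)+V(s,\lambda)$, with $V$ rational in $\lambda$
and its poles independent of $s$, such that
\begin{equation}\label{iso}
N'-\partial_\lambda U+[N,U]=0
\end{equation}
and, for some $s_0$ that is not a pole of $V$, all solutions of
$\partial_\lambda Y=N(s_0,\lambda)Y$ are algebraic.
\end{itemize}
\end{theorem}

The theorem is accompanied by the following results.
\begin{itemize}
\item We construct all equations of type (II). Every hyperelliptic curve occurs
as the spectral curve, for each non-integer rational $n$ (Section~\ref{sec:fg}).
\item We construct all equations of type (III) from linear systems with
algebraic solutions. For each admissible $n$ some of them are not of type (II)
(Section~\ref{sec:sch}).
\item For non-integer $n$ no free function survives: $AB$, $A'/A$ and $B'/B$ are
algebraic functions of $s$ (Theorem~\ref{rigid}).
\item We list the superintegrable members of the hierarchy of \cite{GGG} at
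every order $m\ge3$ (Theorem~\ref{higher}).
\end{itemize}

The equations of type (I), and their integration, go back to Gambier's
recursive construction \cite{Gam}; see \cite{RGL}. Several of our tools are
also classical. The division into cases according to a finite subgroup of
$\SL_2$ follows Klein and Kovacic \cite{Kov}. The link between isomonodromy and
Galois groups with constant entries is that of Cassidy and Singer \cite{CS}.
Equations \eqref{lax} and \eqref{iso} belong to the finite-gap theory
\cite{Dub,Mum} and to the theory of isomonodromic deformations \cite{Sch,JMU}.
What is new is that these constructions give superintegrable Gambier equations,
and that they give all of them.

\section{Preliminaries, the generalized Riccati operator}

\subsection{Linearization of the hierarchy}

The operator introduced in \cite{GGG} is
\[
\G=\frac{d}{dt}-\frac{n-1}{n}\frac{\dot x}{x}
-\Big(\frac{\sigma}{nx}+\frac b2+\frac{ax}{n}\Big)
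=x\Big(\frac{d}{dt}+\eta\Big)x^{-1},\qquad
\eta=\frac{\dot x-ax^2-\sigma}{nx}-\frac b2 .
\]
Writing $\eta=\dot\psi/\psi$ we get $\G^mx=x\psi^{(m)}/\psi$. Hence $\G^mx=0$
says that $\psi$ is a polynomial of degree less than $m$. Put $s=t$,
$E=\exp\big(\frac n2\int b\,dt\big)$, $x=E\xi$, $A=aE$ and $B=\sigma/E$. Then
$\G^mx=0$ becomes
\begin{equation}\label{normalm}
\xi'=A\xi^2+n\frac{\psi'}{\psi}\xi+B,\qquad \deg\psi\le m-1 .
\end{equation}
For $m=2$ this is \eqref{normal}. In this section $m\geq2$ is arbitrary,
$\lambda$ denotes affine coordinates on the projective space of the polynomials
$\psi$, and $U=U_0+R\psi'/\psi$.

The quantities $\psi^{(j)}/\psi$, $1\le j\le m-1$, determine $\psi$ up to a
factor. The passage from $(x,\dots,x^{(m-1)})$ to $(\xi,\lambda)$ is therefore
birational, with coefficients depending on $t$. The $\lambda$'s are $m-1$ first
integrals. So the equation is superintegrable exactly when it has a first
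integral $I(s,\lambda,\xi)$ that is rational in $(\lambda,\xi)$ and depends on $\xi$.

\subsection{First integrals and algebraic superposition}

Let $K$ be the field of convergent Puiseux series in $s-s_*$, for a point
$s_*$. It is algebraically closed, and any finitely many of its elements are
holomorphic on a common disc. Let $\Omega$ be an algebraic closure of
$K(\lambda)$. Every derivation of $K(\lambda)$ extends uniquely to $\Omega$.
The constants of the prime in $\Omega$ form the algebraic closure $k$ of
$\C(\lambda)$.

Given a disc $D$ and $s_0\in D$, let $\Phi(s,\lambda)$ be the solution of
$Y'=UY$ equal to the unit matrix at $s_0$. It is holomorphic for $s\in D$ and
for $\psi$ in the connected set of polynomials with no zero in $\overline D$.
The general solution of \eqref{normalm} is
$\xi=(\Phi_{11}\xi_0+\Phi_{12})/(\Phi_{21}\xi_0+\Phi_{22})$, and $\det\Phi=1$.

\begin{proposition}\label{equiv}
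The following are equivalent.
\begin{itemize}
\item[\rm(a)] The equation is superintegrable.
\item[\rm(b)] For some $s_*$, the system $Y'=UY$ has a solution $Y\in\SL_2(\Omega)$.
\item[\rm(c)] For some $D$ and $s_0$, the matrix $\Phi(s,\lambda)$ is algebraic
in $\lambda$ for every $s\in D$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (a), with a first integral $I$ depending on $\xi$. A simple root in
$\Omega$ of $I=\mathrm{const}$ solves \eqref{normalm}, as one sees by
differentiation. So there are three distinct solutions $\xi_1,\xi_2,\xi_3$ in
$\Omega$. Let $v_1^2=(\xi_2-\xi_3)/((\xi_1-\xi_2)(\xi_1-\xi_3))$. Then
$v_1'/v_1=-A\xi_1-n\psi'/(2\psi)$, so $(\xi_1v_1,v_1)^T$ solves the linear
system. A second solution is obtained from $\xi_2$. Their determinant is a
non-zero element of $k$, and dividing one column by it gives (b).

Assume (b). The image of $\xi$ under the M\"obius map $Y^{-1}$ is a first
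integral in $\Omega(\xi)\setminus\Omega$. The coefficients of its minimal
polynomial over $K(\lambda,\xi)$ are first integrals, and one of them depends on
$\xi$. This is (a). Moreover $Y$ is represented by a holomorphic matrix on a
small polydisc, where $\Phi=Y(s,\lambda)Y(s_0,\lambda)^{-1}$. This is (c).

Assume (c), and let $f$ be an entry of $\Phi$. For each $s$ there is a $d$ such
that the monomials in $(\lambda,f)$ of degree at most $d$ are linearly
dependent functions of $\lambda$. One $d$ serves for uncountably many $s$.
Dependence means that all maximal minors of the matrix of Taylor coefficients
of these monomials vanish. The minors are holomorphic in $s$, so they vanish
identically. Hence there is a relation
\begin{equation}\label{relation}
Q(s,\lambda,f)=0,
\end{equation}
with $Q\neq0$ polynomial in $(\lambda,f)$ and holomorphic in $s\in D$. This gives (b).
\end{proof}

\begin{lemma}\label{bounded}
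If the equation is superintegrable, there are a disc $D$ and an integer
$h\geq1$ with the following property. For every $\psi$ with simple zeros, every
monodromy matrix $M$ of $Y'=UY$ in $D\setminus\{\psi=0\}$ satisfies $M^h=1$.
In particular $n$ is rational.
\end{lemma}

\begin{proof}
The relations \eqref{relation} persist under analytic continuation, first in
$\lambda$ and then in $s$. For generic $\lambda$ the number of branches of
$\Phi$ over $D$ is therefore bounded independently of $\lambda$. This gives
$M^h=1$ for generic $\lambda$, and then for all $\lambda$ by continuity. The
monodromy around a simple zero of $\psi$ has eigenvalues $e^{\pm i\pi n}$.
\end{proof}

\section{Superintegrability of the Gambier equation}

We now take $m=2$ and prove Theorem~\ref{main}. The movable singularities of
\eqref{normal} other than poles can occur only at $s=\lambda$, which is a
regular singular point of \eqref{lin}. The Painlev\'e property thus means that
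the monodromy around this point is $\pm1$ for all $\lambda$.

\subsection{Local expansions in the parameter}

For $e\in K$ put $w=\lambda-e$, and for $e=\infty$ put $w=1/\lambda$. We embed
$\Omega$ in the field of formal Puiseux series in $w$ over $K$. The prime acts
there on the coefficients and by $w'=-e'$ (by $w'=0$ if $e=\infty$). For $e=s$,
let $\iota$ be the automorphism of $\Omega$ over $K(\lambda)$ induced by
$w^\nu\mapsto e^{2\pi i\nu}w^\nu$.

\begin{lemma}\label{local}
Let $n\notin\Z$ and let $Y\in\SL_2(\Omega)$ solve \eqref{lin}.
\begin{itemize}
\item[\rm(i)] If $e\in K\setminus\C$ and $e\ne s$, then $Y\in\SL_2(K[[w]])$.
\item[\rm(ii)] If $e\in\C\cup\{\infty\}$, then $YC\in\GL_2(K[[w^{1/r}]])$ for
some $C\in\GL_2(k)$ and some $r\geq1$.
\item[\rm(iii)] The map $\iota$ fixes $k$, and $\iota Y=YC_\iota$, where
$C_\iota\in\SL_2(k)$ has eigenvalues $e^{\pm i\pi n}$. If $C\in\SL_2(k)$ and
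$C^{-1}C_\iota C=e^{2\pi iR}$, then at $e=s$
\[
YC=Hw^R,\qquad H\in\SL_2(K[[w]]),\qquad H|_{w=0}\ \text{diagonal}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $U$ is a power series in $w$. Suppose that a column of $Y$ has a term
$y_\nu w^\nu$ with $\nu\notin\{0,1,2,\dots\}$, and take the least such $\nu$.
The coefficient of $w^{\nu-1}$ in \eqref{lin} gives $\nu e'y_\nu=0$, a contradiction.

(ii) Again $U$ is a power series, and now $w'=0$. Multiply the columns of $Y$
by powers of $w^{1/r}$ so that both have order zero. Their leading vectors
solve $y'=U|_{w=0}\,y$. If these vectors are proportional, their ratio is
therefore in $\C$. Subtract that multiple of one column from the other and
divide by a positive power of $w^{1/r}$. This lowers the order of the
determinant, which is finite and non-negative, by at least $1/r$. After
finitely many steps the leading vectors are independent.

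(iii) The argument of (i), applied to $f'=0$ at $e=s$, shows that
$k\subset K[[w]]$. Hence $\iota$ fixes $k$. Since $\iota Y$ solves \eqref{lin},
we have $\iota Y=YC_\iota$ with $C_\iota\in\SL_2(k)$. A power of $\iota$ fixes
$Y$, so $C_\iota$ has finite order and is diagonalizable. If $C$ diagonalizes
it, each column of $YC$ has the form $w^\nu(y_0+y_1w+\cdots)$ with $y_0\neq0$.
The coefficient of $w^{\nu-1}$ in \eqref{lin} gives $Ry_0=\nu y_0$, so
$\nu=\pm n/2$. As $\det YC=1$, the two exponents add up to an integer. Since
$n\notin\Z$, they are $n/2$ and $-n/2$, and the assertions follow.
\end{proof}

\subsection{Necessity of the conditions}

Suppose that the equation is superintegrable. By Lemma~\ref{bounded}, $n$ is
rational. If $n$ is an integer, the monodromy around $s=\lambda$ has finite
order and the double eigenvalue $(-1)^n$. It is therefore scalar, and we are in
case (I).

Let $n$ have denominator $q\ge2$, and take $Y$ as in
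Proposition~\ref{equiv}(b). Each $g$ in $\Gamma=\mathrm{Gal}(\Omega/K(\lambda))$
commutes with the prime and preserves $k$. Hence
\[
gY=YC_g,\qquad C_g\in\SL_2(k),\qquad C_{g_1g_2}=C_{g_1}\,g_1(C_{g_2}).
\]
Let $\Gamma_1$ be the subgroup generated by the conjugates of $\iota$. It fixes
$k$ pointwise, so $g\mapsto C_g$ is a homomorphism on $\Gamma_1$. Its image $G$
is finite, because $Y$ has finitely many conjugates. A finite subgroup of
$\SL_2(k)$ is conjugate to a subgroup of $\SL_2(\C)$. After multiplying $Y$ on
the right by a matrix over $k$, we may thus assume $G\subset\SL_2(\C)$. The
composition rule then gives
\begin{equation}\label{conj}
C_gC_fC_g^{-1}=C_{gfg^{-1}},\qquad g\in\Gamma,\quad f\in\Gamma_1 .
\end{equation}
So every $C_g$ normalizes $G$. Also $G$ is generated by conjugates of
$C_\iota$, each of order $q$ in $\mathrm{PGL}_2$.

\paragraph{The abelian case.}
If $G$ is abelian we may take it diagonal. It is not scalar, so every $C_g$ is
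diagonal or antidiagonal. The matrix $L_0=Y\diag(1,-1)Y^{-1}$ then satisfies
$L_0'=[U,L_0]$ and $gL_0=\pm L_0$ for all $g\in\Gamma$. Consequently there is a
monic squarefree $P_0\in K[\lambda]$ such that $L_1=\sqrt{P_0}\,L_0$ has
entries in $K(\lambda)$.

By Lemma~\ref{local}(i) and (iii), $L_0$ is a power series in $w$ at every
non-constant $e$; at $e=s$ it equals $\pm H\diag(1,-1)H^{-1}$. Such an $e$
cannot be a root of $P_0$, for otherwise $L_1$ would have half-integer order
there. Nor can it be a pole of $L_1$. Hence $P_0\in\C[\lambda]$ and all poles of
$L_1$ are constant. Multiplying $L_1$ by a polynomial in $\C[\lambda]$ gives a
matrix $L$ as in (II).

\paragraph{The non-abelian case.}
Now $G$ acts irreducibly. Its centralizer in $\SL_2$ is $\pm1$ by Schur's
lemma, so its normalizer is a finite algebraic group defined over $\C$.
Therefore every $C_g$ lies in $\SL_2(\C)$. It follows that
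$N=(\partial_\lambda Y)Y^{-1}$ is fixed by $\Gamma$, and so has entries in $K(\lambda)$.

By Lemma~\ref{local}(i), $N$ has no non-constant pole other than $\lambda=s$. In
Lemma~\ref{local}(iii) the matrix $C$ can be taken complex, and then
$N=(\partial_\lambda H)H^{-1}+HRH^{-1}/w$. So the pole at $\lambda=s$ is simple,
with residue $R$. Equation \eqref{iso} is the compatibility condition of
$Y'=UY$ and $\partial_\lambda Y=NY$. For generic $s_0$, the matrix
$Y(s_0,\lambda)$ is an algebraic fundamental solution of the second system.

Finally, the image of $G$ in $\mathrm{PGL}_2$ is not cyclic, so it is dihedral,
$A_4$, $S_4$ or $A_5$. It is generated by elements of order $q$. In a dihedral
group the elements of order greater than two lie in a cyclic subgroup, so there
$q=2$. In the other three groups $q\le5$. We are in case (III).

\subsection{Sufficiency of the conditions}

We verify condition (c) of Proposition~\ref{equiv}. Take a disc $D$ on whose
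closure all coefficients are holomorphic, and fix $s\ne s_0$ in $D$. For
$\lambda\in\mathbb P^1\setminus\{s_0,s\}$, let $T(\lambda)$ be the transport
matrix of \eqref{lin} from $s_0$ to $s$ along a path in $D\setminus\{\lambda\}$.
It has three properties.
\begin{itemize}
\item It is locally holomorphic in $\lambda$, and equals $\Phi$ for
$\lambda\notin\overline D$.
\item A change of path multiplies it on the right by a power of the monodromy
matrix $M(\lambda)$ around $\lambda$, based at $s_0$.
\item If $\lambda$ is at a small distance $\varepsilon$ from $s_0$ or $s$, the
path can be chosen so that $\int|d\zeta|/|\zeta-\lambda|=O(|\log\varepsilon|)$.
By Gronwall's inequality, $T$ is then bounded by a power of $1/\varepsilon$.
\end{itemize}

In case (I) we have $M=\pm1$. The square of each entry of $T$ is then
single-valued with at most poles at $s_0$ and $s$. So it is rational, and
$\Phi$ is algebraic.

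In case (II), $P(\lambda)=-\det L$ does not depend on $s$. Let $X$ be a
component of the normalized compact curve $\mu^2=P(\lambda)$. For
$p=(\lambda,\mu)\in X$, let $v_0(p)$ and $v(p)$ be eigenvectors of
$L(s_0,\lambda)$ and $L(s,\lambda)$ with eigenvalue $\mu$, rational in $p$.
Equation \eqref{lax} gives $TL(s_0,\lambda)T^{-1}=L(s,\lambda)$, so
$Tv_0=\varphi v$ with a scalar $\varphi$. It also shows that $M$ commutes with
$L(s_0,\lambda)$. Hence $Mv_0=e^{\pm i\pi n}v_0$, and $\varphi^{2q}$ does not
depend on the path. By the growth estimate $\varphi^{2q}$ is meromorphic on
$X$. The values of $\varphi$ at $(\lambda,\pm\mu)$ determine $T$, so $\Phi$ is
algebraic.

In case (III), choose $D\ni s_0$ so small that $\overline D$ contains no pole of
$V$. Let $Y_0(\lambda)$ be a fundamental solution of
$\partial_\lambda Y=N(s_0,\lambda)Y$, and put $Y=\Phi Y_0$ for
$\lambda\notin\overline D$. By \eqref{iso}, $\partial_\lambda Y-NY$ solves
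\eqref{lin}. It vanishes at $s_0$, hence identically. Now $\Phi$ is holomorphic
and invertible outside $\overline D$. In that region the system
$\partial_\lambda Y=N(s,\lambda)Y$ therefore has only regular singularities, and
it has the same monodromy as $Y_0$. Its only singularity in $\overline D$ is the
simple pole $\lambda=s$, so loops outside $\overline D$ generate its whole
monodromy group. A system with regular singularities and finite monodromy has
only algebraic solutions. Thus $Y$ and $\Phi=YY_0^{-1}$ are algebraic in
$\lambda$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Algebraicity of the coefficients}

For $n=2$, $b=c=0$ and $\sigma=1$ the equation has the Painlev\'e property for
every function $a(t)$ \cite{RGL}. No such freedom remains when $n$ is not an
integer. The proof uses derivations to detect a field of definition, in the
manner of \cite{Bui}.

\begin{theorem}\label{rigid}
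If $n\notin\Z$ and the Gambier equation is superintegrable, then $AB$, $A'/A$
(if $A\ne0$) and $B'/B$ (if $B\neq0$) are algebraic functions of $s$.
\end{theorem}

\begin{proof}
An element of $K$ is algebraic over $\C(s)$ if it is annihilated by every
derivation $\delta$ of $K$ that vanishes on $\C(s)$. Extend such a $\delta$ to
$\Omega$ with $\delta\lambda=0$. Then $\delta$ vanishes on $k$ and commutes with
$\Gamma$. So the traceless matrix $W=(\delta Y)Y^{-1}$ has entries in
$K(\lambda)$, and it is unchanged when $Y$ is replaced by $YC$ with $C\in\GL_2(k)$.

On Puiseux series $\delta$ acts on the coefficients and by $\delta w=-\delta e$.
It preserves $K[[w]]$, and $\delta w=0$ when $e$ is constant, $\infty$ or $s$.
The three parts of Lemma~\ref{local} now show that $W$ has no pole on the
projective line. Thus $W$ does not depend on $\lambda$.

The commutator $\tilde\delta=[\delta,\partial_s]$ also vanishes on $\C(s)$. Let
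$\tilde W$ be the corresponding matrix. Applying $\delta$ to \eqref{lin} gives
\[
\tilde W=\delta U_0+[U,W]-W' .
\]
The residue at $\lambda=s$ yields $[R,W]=0$, so $W=\diag(\omega,-\omega)$. In
the same way $\tilde W=\diag(\tilde\omega,-\tilde\omega)$. The remaining terms give
\[
\delta A=-2\omega A,\qquad \delta B=2\omega B,\qquad \tilde\omega=-\omega' .
\]
Likewise $\tilde\delta A=-2\tilde\omega A$, so that
$\delta(A')=(\delta A)'+\tilde\delta A=-2\omega A'$. Similarly
$\delta(B')=2\omega B'$. Hence $\delta$ annihilates $AB$, $A'/A$ and $B'/B$.
\end{proof}

For example, if $n\notin\Z$, $b=c=0$ and $\sigma=1$, then \eqref{gambier} is not
superintegrable for any transcendental function $a(t)$.

\section{The Ermakov--Pinney equation and finite-gap Gambier equations}\label{sec:fg}

Let $n$ be rational and not an integer, and put $w=\lambda-s$. Write
\[
L=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
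\alpha=\sum_{j\geq0}\alpha_j(s)w^j,\quad \beta=\sum_{j\geq0}\beta_j(s)w^j,\quad
\gamma=\sum_{j\geq0}\gamma_j(s)w^j .
\]
The equation $L'=[U,L]$ reads
\begin{equation}\label{entries}
\alpha'=B\gamma+A\beta,\qquad \beta'=-n\beta/w-2B\alpha,\qquad
\gamma'=n\gamma/w-2A\alpha .
\end{equation}
Equivalently, $\beta_0=\gamma_0=0$ and, for $j\geq0$,
\begin{equation}\label{rec}
\begin{aligned}
(j+1)\alpha_{j+1}&=\alpha_j'-B\gamma_j-A\beta_j,\\
(j+1-n)\beta_{j+1}&=\beta_j'+2B\alpha_j,\\
(j+1+n)\gamma_{j+1}&=\gamma_j'+2A\alpha_j .
\end{aligned}
\end{equation}
So $L$ is determined by the single function $\rho=\alpha_0$, and
$P=\alpha^2+\beta\gamma$ satisfies $P(s)=\rho^2$. Condition (II) says that the
recursion \eqref{rec} terminates for some $\rho\not\equiv0$.

\begin{proposition}\label{fg}
Let $d\geq1$. Put $\alpha_j=\beta_j=\gamma_j=0$ for $j>d$, and substitute
\begin{equation}\label{AB}
A=\frac{(1+n)\gamma_1}{2\alpha_0},\qquad B=\frac{(1-n)\beta_1}{2\alpha_0}
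\end{equation}
in \eqref{rec}. This gives an autonomous system of $3d+1$ first-order
equations. Each solution with $\alpha_0\ne0$ defines a superintegrable Gambier
equation, and every equation of type {\rm(II)} arises in this way. The curve
$\mu^2=P(\lambda)$ is determined by $(n,A,B)$ up to birational equivalence, and
every non-zero polynomial $P$ occurs.
\end{proposition}

\begin{proof}
Formulae \eqref{AB} are the last two equations of \eqref{rec} for $j=0$. The
other equations express the derivatives of $\alpha_0,\dots,\alpha_d$,
$\beta_1,\dots,\beta_d$ and $\gamma_1,\dots,\gamma_d$. Together with
Theorem~\ref{main} this proves the first assertions.

Let $\tilde L$ be a second Lax matrix and put $f=\tilde\rho/\rho$. The series
$\hat f=\sum f^{(j)}(s)w^j/j!$ satisfies $\hat f'=0$. So $\hat fL$ and
$\tilde L$ solve \eqref{rec} with the same first term, and they coincide. Then
$\hat f$ is a constant of $K(\lambda)$, that is $\hat f\in\C(\lambda)$, and
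$\tilde P=\hat f^2P$.

Given $P$ of degree at most $2d$, choose $s_0$ with $P(s_0)\ne0$. Choose a
linear polynomial $\alpha$ with $\alpha^2\equiv P$ modulo $(\lambda-s_0)^2$.
Factor $P-\alpha^2=\beta\gamma$, where $\beta$ and $\gamma$ have degree at most
$d$ and vanish at $s_0$. These are admissible initial data.
\end{proof}

\subsection{The first member}

For $d=1$ we have $\alpha_1=\rho'$, and the conditions
$\beta_2=\gamma_2=\alpha_2=0$ become
\begin{equation}\label{EP}
A=A_0\rho^{-n-2},\qquad B=B_0\rho^{n-2},\qquad
\rho''=\frac{4A_0B_0}{(1-n^2)\rho^3},
\end{equation}
with constants $A_0,B_0$. The last equation is the Ermakov--Pinney equation,
and $\rho^2=P(s)$ is Pinney's formula. In particular, \eqref{gambier} is
superintegrable for every non-integer rational $n$ when $a$ and $\sigma$ are
constant and
\[
b=0,\qquad c=\frac{4a\sigma}{n^2-1}.
\]
Indeed, normalize $\dot s=\chi_2^{-2}$. Then $\rho=1/\chi_2$ satisfies
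$\rho''=-c\rho^{-3}$, and \eqref{EP} holds with $A_0=a$ and $B_0=\sigma$.

\subsection{Higher members}

For generic data write $\gamma=\gamma_d(\lambda-s)\prod_{j=1}^{d-1}(\lambda-e_j)$
and $\mu_j=\alpha(s,e_j)$, so that $\mu_j^2=P(e_j)$. Evaluating the third
equation of \eqref{entries} at $\lambda=e_j$ and using \eqref{AB}, we obtain
equations of Dubrovin's type,
\[
e_j'=-(n+1)\frac{\mu_j}{\rho}\prod_{l\ne j}\frac{s-e_l}{e_j-e_l}.
\]
Lagrange interpolation turns them into the Jacobi inversion problem
\begin{equation}\label{jacobi}
\sum_{j=1}^{d-1}\frac{e_j^i\,de_j}{\mu_j}+(n+1)\frac{s^i\,ds}{\rho}=0,
\qquad i=0,\dots,d-2 .
\end{equation}

As an example take $d=2$ and $P=4\lambda^3-g_2\lambda-g_3$. Let $\wp$, $\zeta$,
$S$ be the Weierstrass elliptic, zeta and sigma functions, and let $\wp_1$ be
the derivative of $\wp$. Put $(s,\rho)=(\wp(\tau),\wp_1(\tau))$ and
$(e_1,\mu_1)=(\wp(v),\wp_1(v))$. By \eqref{jacobi}, $v=-\tau-\theta$ with
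$\theta=n\tau+\theta_0$; we take the constant $\theta_0$ generic. Since
$\alpha=\rho+\rho'w+\alpha_2w^2$, the addition theorem gives
\[
\alpha_2(s-e_1)=\frac{\mu_1-\rho}{s-e_1}+\rho'
=2\big(\zeta(\theta)+\zeta(\tau)+\zeta(v)\big)+\frac{d}{d\tau}\log\wp_1(\tau).
\]
By \eqref{rec} and \eqref{AB}, $d\log\gamma_2/d\tau=-(n+1)\alpha_2(s-e_1)$ and
$2\rho A=(n+1)\gamma_2(s-e_1)$. These determine $A$. The second zero of $\beta$
corresponds to the point $-\tau+\theta$, by Abel's theorem for $\mu-\alpha$. So
$B$ follows on changing the signs of $n$ and $\theta$. The result is
\begin{align*}
A&=A_0\,S(2\tau+\theta)\,S(\theta)^{-1-2/n}\big(S(\tau)^2\wp_1(\tau)\big)^{-n-2},\\
B&=B_0\,S(2\tau-\theta)\,S(\theta)^{-1+2/n}\big(S(\tau)^2\wp_1(\tau)\big)^{n-2},
\end{align*}
whence $AB=A_0B_0\big(\wp(\theta)-\wp(2\tau)\big)/\wp_1(\tau)^2$. As $\theta\to0$
we have $\alpha_2\sim-2/(\rho\theta^2)$. With $\beta_2\gamma_2=-\alpha_2^2$ and
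\eqref{AB}, this gives $AB\sim(1-n^2)/(\rho\theta)^2$. Therefore $A_0B_0=1-n^2$.
As $n$ is rational, $AB$ is algebraic in $s=\wp(\tau)$, in agreement with
Theorem~\ref{rigid}.

\section{The Gambier equation and the Schlesinger system}\label{sec:sch}

\begin{proposition}
Equation \eqref{iso} is equivalent to
\begin{equation}\label{schl}
A=V_{21}(s,s),\qquad B=-V_{12}(s,s),\qquad
V'=[U_0,V]-\frac{[R,\,V(s,\lambda)-V(s,s)]}{\lambda-s}.
\end{equation}
Let $n$ have denominator $2$, $3$, $4$ or $5$. Take a traceless rational
$2\times2$ system in $\lambda$ with only algebraic solutions and with a simple
pole of residue $R$ at $s_0$. It is the initial value of a unique solution of
\eqref{schl}, and this solution defines a superintegrable Gambier equation.
Every equation of type {\rm(III)} arises in this way.
\end{proposition}

\begin{proof}
The double poles at $\lambda=s$ cancel in \eqref{iso}, leaving
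$V'=[U_0,V]+([U_0,R]-[R,V])/(\lambda-s)$. The residue vanishes exactly when
$[R,U_0+V(s,s)]=0$. This gives $A$ and $B$, and then \eqref{schl}. The
right-hand side of the equation for $V$ has no new poles in $\lambda$ and does
not raise the order of any pole. So \eqref{schl} is an ordinary differential
equation on a finite-dimensional space. Now apply Theorem~\ref{main}.
\end{proof}

For $V=\sum V_i/(\lambda-e_i)$, equation \eqref{schl} is the Schlesinger system
$V_i'=[U_0+R/(s-e_i),V_i]$, written in the frame where the residue at the moving
pole is diagonal. With fixed poles at $0$, $1$ and $\infty$ it is equivalent to
Painlev\'e~VI, and \eqref{lin} is the deformation half of the Lax pair. Thus the
tetrahedral, octahedral and icosahedral solutions of Painlev\'e~VI constructed
by Dubrovin, Hitchin, Mazzocco and Boalch (see \cite{Boa}) yield
superintegrable Gambier equations.

\begin{proposition}
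Consider an equation of type {\rm(III)}, and let $M_s$ be the monodromy of
$\partial_\lambda Y=NY$ around $\lambda=s$. If the conjugates of $M_s$ in the
monodromy group do not all commute, the equation is not of type {\rm(II)}. Such
equations exist for every $n$ with denominator $q\in\{2,3,4,5\}$.
\end{proposition}

\begin{proof}
Suppose that $L$ satisfies \eqref{lax}. Then $Z=Y^{-1}LY$ is an algebraic
function of $\lambda$ that does not depend on $s$. For generic $s$, none of its
branches $C^{-1}ZC$, with $C$ in the monodromy group, is ramified at
$\lambda=s$. So $Z$ commutes with every $CM_sC^{-1}$. Since $Z$ is traceless and
invertible, its centralizer is abelian. This proves the first assertion.

For the second take $N(s_0,\lambda)=R/(\lambda-s_0)+V_1/\lambda$. We can choose
a traceless $V_1$ so that $V_1$ and $R+V_1$ have any prescribed eigenvalue
differences. Take these to be $(\frac12,\frac13)$ if $q\ge3$, and
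$(\frac13,\frac13)$ if $q=2$. The three projective local monodromies have
product $1$ and orders $(2,3,q)$ or $(3,3,2)$. They generate a quotient of the
corresponding triangle group $A_4$, $S_4$ or $A_5$, and no proper quotient
retains these orders. So the solutions are algebraic, and the conjugates of
$M_s$ generate a non-cyclic group. A finite non-cyclic subgroup of $\SL_2(\C)$
is not abelian.
\end{proof}

\section{Higher-order equations of the hierarchy}

For $m\geq3$ two zeros of $\psi$ can collide, and this leaves very few possibilities.

\begin{theorem}\label{higher}
Let $m\ge3$. The equation $\G^mx=0$, written in the form \eqref{normalm}, is
superintegrable if and only if one of the following holds, possibly after the
substitution $\xi\mapsto-1/\xi$, which replaces $(n,A,B)$ by $(-n,B,A)$.
\begin{itemize}
\item[\rm(i)] $A=B=0$ and $n$ is rational.
\item[\rm(ii)] $B=0$ and $n$ is a positive integer.
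\item[\rm(iii)] $m=3$, $B=0$, $n=-l-\frac12$ for an integer $l\ge1$, and $A$ is
a polynomial of degree at most $2l-1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $B=0$, the general solution is $\xi=\psi^n/\big(C-\int A\psi^n\,ds\big)$. It
is algebraic in the constants in cases (i) and (ii). In case (iii), regard
$A\psi^n\,ds$ as a differential on the conic $\mu^2=\psi(s)$. It is holomorphic
at infinity. At the two branch points it has no residue, being odd under
$\mu\mapsto-\mu$. So it is exact, and its primitive is algebraic in $s$ and in
the coefficients of $\psi$. This proves sufficiency.

Conversely, suppose that the equation is superintegrable. The restriction of a
holomorphic algebraic function to a linear subspace is algebraic. By
Proposition~\ref{equiv}(c), the member $m=3$ with the same $n,A,B$ is therefore
superintegrable. We apply Lemma~\ref{bounded} to it. In particular $n$ is rational.

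Fix $s_1\in D$ and take $\psi=\varepsilon^2-(s-s_1)^2$. Put
$s=s_1+\varepsilon\tau$, $p=1-\tau^2$ and $Y=p^RZ$. Then
\[
\frac{dZ}{d\tau}=\varepsilon
\begin{pmatrix}0&B(s_1+\varepsilon\tau)\,p^{-n}\\
-A(s_1+\varepsilon\tau)\,p^{n}&0\end{pmatrix}Z .
\]
Let $\ell$ be a loop in $\C\setminus\{\pm1\}$ along which $p^R$ has monodromy
$\pm1$. The monodromy $M(\varepsilon)$ of $Y$ along $\ell$ is holomorphic near
$\varepsilon=0$, with $M(0)=\pm1$ and $M(\varepsilon)^h=1$. Its trace takes
finitely many values, so it is constantly $\pm2$. A matrix of finite order in
$\SL_2$ with this trace is scalar. Hence $M(\varepsilon)=M(0)$, and $Z$ has
trivial monodromy along $\ell$.

First let $\ell$ be the figure-eight loop around $1$ and $-1$. The terms of
first order in $\varepsilon$ give $A(s_1)J(n)=B(s_1)J(-n)=0$, where
\[
J(\nu)=\int_\ell p^\nu\,d\tau
=\big(1-e^{2\pi i\nu}\big)\frac{\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(\nu+\frac32)}
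=\frac{2i\pi^{3/2}e^{i\pi\nu}}{\Gamma(-\nu)\,\Gamma(\nu+\frac32)} .
\]
This is the beta integral for $\operatorname{Re}\nu>-1$, and it holds for all
$\nu$ by analytic continuation. The zeros of $J$ are $0,1,2,\dots$ and
$-\frac32,-\frac52,\dots$. As $n\neq0$, the numbers $J(n)$ and $J(-n)$ cannot
both vanish. So either we are in case (i), or we may assume $B=0$, $A\ne0$ and
$J(n)=0$. If $n$ is a positive integer we are in case (ii).

There remains $n=-l-\frac12$ with $l\geq1$. Now let $\ell$ be a circle enclosing
both $1$ and $-1$, along which $p^R$ has monodromy $-1$. Since $B=0$, triviality
of the monodromy of $Z$ means that $\oint A\psi^n\,ds=0$. Deform the contour to
a fixed small circle about $s_1$ and let $\varepsilon\to0$. We obtain
$A^{(2l)}(s_1)=0$. As $s_1$ is arbitrary, $A$ is a polynomial of degree at most $2l-1$.

Finally suppose that $m\ge4$. Restrict $\Phi$ to the polynomials
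$\psi=(1-\kappa s)\tilde\psi$ with $\deg\tilde\psi\le2$, for a small
$\kappa\ne0$. After rescaling $\xi$, this is the member $m=3$ with $A$ replaced
by $A(1-\kappa s)^n$. By what we have just proved, this function is also a
polynomial. That is impossible, because $A\neq0$ and $n\notin\Z$. Hence $m=3$,
and we are in case (iii).
\end{proof}

\section{Conclusion}

We have found all superintegrable Gambier equations, and all superintegrable
members of the hierarchy $\G^mx=0$. At second order the classification is
governed by a finite group, generated by the branching of the solutions at
their movable singularity. The group is scalar for the equations with the
Painlev\'e property. It is cyclic for the finite-gap equations, which extend
the Ermakov--Pinney equation to spectral curves of any genus. When it is not
abelian, the Gambier equation is the deformation equation of an isomonodromic
family. At higher orders only equations with $a\sigma=0$ remain, including an
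exceptional third-order family with half-integer $n$.

Our results parametrize the equations of types (II) and (III), and
Theorem~\ref{rigid} gives a simple necessary test. They do not bound the degree
of $L$ or $N$ in terms of given coefficients $A$ and $B$. Such a bound would
turn Theorem~\ref{main} into a finite test, and we leave this question open.

\end{document}
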